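\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cl}{cl}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{\mathbf\Sigma^0}
\newcommand{\bP}{\mathbf\Pi^0}
\newcommand{\bD}{\mathbf\Delta^0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\begin{document}

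\title{Hyperspaces of countable compacta in Borel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a countable ordinal $\alpha\ge1$ we study the hyperspaces $\A^\alpha_n(X)$, $\A^\alpha_{=n}(X)$ and $\A^\alpha_\w(X)$ of compacta in $X$ whose $\alpha$-th derived set is nonempty and has at most $n$, exactly $n$, or finitely many points. We compute their Wadge classes and classify them up to homeomorphism for all homogeneous 0-dimensional Borel spaces $X$. For a separable metric space $X$ of any dimension, $\A^\alpha_n(X)$ is of absolute class $\bP_{2\alpha+\xi}$ if and only if $X$ is of absolute class $\bP_{1+\xi}$ ($\xi\ge1$). In particular, the hyperspace of nontrivial convergent sequences in $X$ is an absolute $F_{\sigma\delta}$ exactly when $X$ is Polish, so the rationals and the irrationals have non-homeomorphic hyperspaces of convergent sequences. Moreover, the spaces $\A^\alpha_n(\Q)$, $n\in\N$, are pairwise non-homeomorphic. This solves problems of Garc\'{\i}a-Ferreira and Ortiz-Castillo and of Banakh, Krupski and Omiljanowski.
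\end{abstract}
\maketitle

\section{Introduction}
Every space considered below is separable and metrizable.

The nonempty compact subsets of a space $X$ form its Vietoris hyperspace $\K(X)$. The countable ones are sorted by their iterated derived sets $A^{(\alpha)}$. By the Mazurkiewicz--Sierpi\'nski theorem, a countably infinite compactum $A$ is homeomorphic to exactly one ordinal space $\w^\alpha n+1$ with $1\le\alpha<\w_1$ and $n\in\N=\{1,2,\dots\}$, and then $n=|A^{(\alpha)}|$. This leads to three families of hyperspaces:
\begin{itemize}
\item $\A^\alpha_{=n}(X)=\{A\in\K(X):|A^{(\alpha)}|=n\}$, the copies of $\w^\alpha n+1$ in $X$;
\item $\A^\alpha_n(X)=\{A\in\K(X):1\le|A^{(\alpha)}|\le n\}$;
\item $\A^\alpha_\w(X)=\{A\in\K(X):1\le|A^{(\alpha)}|<\w\}$.
\end{itemize}
We omit the superscript when $\alpha=1$. Thus $\A_1(X)$ is the hyperspace of nontrivial convergent sequences, often denoted by $\mathcal S_c(X)$.

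For compact $X$ the complexity of such sets is well understood. Cenzer and Mauldin~\cite{CM} proved that $A\mapsto A^{(\alpha)}$ is $\bS_{2\alpha+1}$-measurable and that this is optimal. Here $2\alpha$ is the ordinal product, so $2(\lambda+k)=\lambda+2k$ for a limit ordinal $\lambda$. Recently C\'uth, Dole\v zal, Kurka and Rondo\v s~\cite{CDKR} showed that, for uncountable compact $X$, the set $\A^\alpha_{=n}(X)$ is $\bP_{2\alpha+1}$-complete if $n=1$ and $D_2(\bP_{2\alpha+1})$-complete if $n\ge2$.

Topological types were studied, for $\alpha=1$, by Banakh, Krupski and Omiljanowski~\cite{BKO}. They proved that $\A_n(X)\cong\Q^\w$ for every dense-in-itself 0-dimensional Polish space $X$, identified $\A_\w(X)$ for these spaces and their $\sigma$-compact counterparts, and treated many connected spaces by means of absorbing sets. For incomplete $X$, even the type of $\A_1(X)$ remained unknown. Garc\'{\i}a-Ferreira and Ortiz-Castillo~\cite{GO} had asked whether $\A_1(\Q)\cong\A_1(\R\setminus\Q)$. In~\cite{BKO} this is reduced to the question whether $\A_1(\Q)$ is an absolute $F_{\sigma\delta}$, which is left there as an open problem, together with the upper estimate $D_{2n}(F_{\sigma\delta})$ for $\A_n(\Q)$.

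We answer both questions in the negative, as a special case of a classification covering every $\alpha$ and every homogeneous 0-dimensional Borel space. Let such a nondiscrete space $X$ be suitably embedded in the Cantor set, and let $\Gamma$ be the class of its preimages under $\bS_{2\alpha}$-measurable maps. In Section~\ref{s:wadge} we show that the Wadge class of $\A^\alpha_n(X)$ is
$$\bP_\rho\wedge\Gamma\wedge\underbrace{(\Gamma\vee\bP_{2\alpha+1})\wedge\dots\wedge(\Gamma\vee\bP_{2\alpha+1})}_{n-1}.$$
Here $\wedge$ and $\vee$ form the classes of intersections and unions, and $\rho$ is an explicit function of $\alpha$ and the Borel rank of $X$. Similar formulas hold for $\A^\alpha_{=n}(X)$ and $\A^\alpha_\w(X)$. In Section~\ref{s:zero} we deduce that two hyperspaces on this list are homeomorphic if and only if their classes coincide. For instance, $\A^\alpha_n(\Q)$ has the class $D_{2n}(\bP_{2\alpha+1})$. Hence, in contrast with the Polish case, no two of the spaces $\A^\alpha_n(\Q)$ are homeomorphic, while
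$$\A_1(\Q)\cong\A_{=2}(\R\setminus\Q)\not\cong\A_1(\R\setminus\Q).$$
For convergent sequences we also state the homeomorphism criterion directly in terms of the underlying spaces.

In Section~\ref{s:any} we drop all assumptions on $X$. There we obtain exact Borel classes rather than topological types:
$$\A^\alpha_n(X)\in\bP_{2\alpha+\xi}\iff X\in\bP_{1+\xi}\qquad(n\in\N,\ 1\le\xi<\w_1).$$
We also show that the estimate $D_{2n}(\bP_{2\alpha+1})$ is exact for every $\sigma$-compact space that is not Polish.

The main tool is Theorem~\ref{t:real}. It produces continuous families of compacta with a prescribed $\alpha$-th derived set and controls which of the remaining points belong to $X$. It rests on the tree representation of Borel sets due to Debs and Saint Raymond~\cite{DS}, in the language of true stages~\cite{Mo,DGHT}. The principle that one derivative corresponds to two quantifiers is familiar from~\cite{CM,CCSSW} and from the Ash--Watnick theorem on linear orders (see~\cite{DGHT}). The step from Wadge classes to homeomorphisms uses Steel's theorem, as in~\cite{vE,BKO}.

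\section{Upper estimates of the Borel complexity}

Our notation for Borel classes follows~\cite{Ke}. If no ambient space is mentioned, the absolute class is meant. A map is \emph{$\bS_\nu$-measurable} if preimages of open sets are $\bS_\nu$. Preimages of $\bS_{1+\xi}$ sets under such a map are $\bS_{\nu+\xi}$. The class $D_{2n}(\bP_\nu)$ consists of the sets $\bigcup_{k=1}^n(E_{2k}\setminus E_{2k-1})$, where $E_1\subset\dots\subset E_{2n}$ are $\bP_\nu$.

Throughout, $1\le\alpha<\w_1$. Put $\nu_\beta=\max\{1,2\beta\}$. For a Borel space $X$ let $\xi(X)$ be the least $\xi\ge1$ with $X\in\bP_{1+\xi}$, and let
\begin{equation}\label{e:rho}
\rho=\rho(\alpha,X)=\max\Bigl\{2\alpha+1,\ \sup_{\beta<\alpha}\bigl(\nu_\beta+\xi(X)\bigr)\Bigr\}.
\end{equation}
Note that $\rho=2\alpha+1$ when $\xi(X)\le2$. In this section $X$ is a subset of a compact metric space $M$. The first two parts of the following lemma are essentially contained in~\cite{CM}.

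\begin{lemma}\label{l:der}
Let $\beta<\w_1$ and $k\in\N$.
\begin{enumerate}
\item If $Z\subset M$ is closed, then $\{A:A^{(\beta)}\cap Z\ne\emptyset\}$ is $\bP_{\nu_\beta}$ in $\K(M)$.
\item If $E\subset M$ is $F_\sigma$, then $\{A:|A^{(\beta)}\cap E|\ge k\}$ is $\bS_{\nu_\beta+1}$.
\item If $X\in\bP_{1+\xi}$ and $\xi\ge2$, then some $\bP_{\nu_\beta+\xi}$ set $\cP_\beta\supset\K(X)$ satisfies $A^{(\beta)}\setminus A^{(\beta+1)}\subset X$ for all $A\in\cP_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of the closures of the members of a countable base of $M$. For a fixed $\beta$, (1) implies (2). Indeed, write $E$ as an increasing union of compact sets $E_i$. The condition in (2) says that, for some $i$ and some pairwise disjoint $Z_1,\dots,Z_k\in\mathcal Z$, the set $A^{(\beta)}$ meets each $E_i\cap Z_j$.

We prove (1) by induction. The case $\beta=0$ is clear, and limit steps follow by compactness. The set $A^{(\beta+1)}$ meets $Z$ if and only if, for every $k$, the open $\frac1k$-neighborhood of $Z$ contains $k$ points of $A^{(\beta)}$. For each $k$ this is an open condition if $\beta=0$, and a $\bS_{2\beta+1}$ condition by (2) otherwise.

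(3). For $Z\in\mathcal Z$ the set $\mathcal D_Z=\{A:|A^{(\beta)}\cap Z|=1\}$ is $\bP_{\nu_\beta+1}$. By (1), the map $p_Z:\mathcal D_Z\to M$ which picks the point of $A^{(\beta)}\cap Z$ is $\bS_{\nu_\beta}$-measurable. So $p_Z^{-1}(M\setminus X)$ is $\bS_{\nu_\beta+\xi}$ in $\mathcal D_Z$ and, since $\xi\ge2$, also in $\K(M)$. Let $\cP_\beta$ be the complement of the union of these sets.
\end{proof}

\begin{proposition}\label{p:up}
Let $X$ be Borel and $n\in\N$.
\begin{enumerate}
\item There is a $\bP_\rho$ set $\cP\subset\K(M)$ with $\K(X)=\{A\in\cP:A^{(\alpha)}\subset X\}$.
\item If $X\in\bP_{1+\xi}$ and $\xi\ge1$, then $\A^\alpha_n(X)\in\bP_{2\alpha+\xi}$.
\item If $X$ is $\sigma$-compact, then $\A^\alpha_n(X)$ is $D_{2n}(\bP_{2\alpha+1})$ in $\K(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:der}, $\A^\alpha_n(M)$ is $\bP_{2\alpha+1}$. If $X$ is Polish, then $\K(X)$ is a $G_\delta$ set, which gives (1) and (2). Otherwise take $\cP=\bigcap_{\beta<\alpha}\cP_\beta$ and note that $\A^\alpha_n(X)=\A^\alpha_n(M)\cap\cP\cap\cP_\alpha$.

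In (3) we have $\rho=2\alpha+1$. The sets
$$E_{2k}=\{A\in\cP:|A^{(\alpha)}|\le k\},\qquad E_{2k-1}=\{A\in E_{2k}:|A^{(\alpha)}\cap X|<k\}$$
increase and are $\bP_{2\alpha+1}$, and $E_{2k}\setminus E_{2k-1}=\A^\alpha_{=k}(X)$.
\end{proof}

\section{Preliminaries related to Wadge classes}

Let $C=\{0,1\}^\w$ with its usual ultrametric $d$, and let $U[F,\e]$ be the closed $\e$-neighborhood of a set or point $F$. For $L\subset C$ put
$$\Gamma_\nu(L)=\{g^{-1}(L): g:C\to C\text{ is $\bS_\nu$-measurable}\}.$$
The family $\Gamma_1(L)$ is the \emph{Wadge class} of $L$. We write $B\le L$ if $B\in\Gamma_1(L)$, and call $L$ and its class \emph{selfdual} if $C\setminus L\le L$. These terms apply in any copy of $C$, such as $\K(C)$. Every nonempty compact 0-dimensional space embeds in $C$ as a retract, so reductions of its subsets are available as well.

\begin{fact}[{\cite[Section 21.E]{Ke}, \cite[Sections 4 and 5]{CMM}}]\label{f:W}
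Let $B,L\subset C$ be Borel.
\begin{enumerate}
\item Either $B\le L$ or $C\setminus L\le B$. In particular, if $L$ is not $\bP_\nu$, then every $\bS_\nu$ set is $\le L$.
\item The relation $\le$ is well-founded on Borel sets.
\item If $L$ is selfdual, then on some nonempty clopen set it agrees with a set $L'$ such that $L\not\le L'$.
\end{enumerate}
\end{fact}

\begin{fact}[Kuratowski; see \cite{CMM}]\label{f:K}
If $L\subset C$ is $\bS_{1+\xi}$-complete, then $\Gamma_\nu(L)=\bS_{\nu+\xi}$. The same holds for the multiplicative classes.
\end{fact}

\begin{fact}[Louveau's expansion theorem; see \cite{CMM}]\label{f:E}
Let $\Gamma$ be a non-selfdual Wadge class of Borel subsets of $C$. Suppose that $\bigcup_i(B_i\cap D_i)\in\Gamma$ whenever $B_i\in\Gamma$ and $(D_i)$ is a countable partition of $C$ into $\bD_2$ sets. Then $\Gamma=\Gamma_2(L)$ for some non-selfdual Borel set $L$.
\end{fact}

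Let $Q_i\subset C$ be the set of sequences eventually equal to $i$. Let $\varphi:C\setminus(Q_0\cup Q_1)\to C$ be the continuous map recording the parities of the lengths of the consecutive runs of zeros. A Wadge class $\Theta$ is \emph{reasonably closed} if $\varphi^{-1}(B)\cup Q_0\in\Theta$ for all $B\in\Theta$.

\begin{fact}[{Steel \cite[Theorem 2]{St}; see also \cite[Section 4.1]{vE}}]\label{f:S}
Let $\Theta$ be a reasonably closed Borel Wadge class, and let $Y_1,Y_2$ be meager subsets of $C$. Suppose that, for $i=1,2$ and every nonempty open $U$, the set $Y_i\cap U$ belongs to $\Theta$ and its complement does not. Then some homeomorphism of $C$ maps $Y_1$ onto $Y_2$.
\end{fact}

\begin{fact}[{Hurewicz; Louveau and Saint Raymond \cite{LS}; see \cite[21.18, 28.19]{Ke}}]\label{f:H}
Let $X$ be a Borel subset of a compact metric space $M$ which is not $\bP_{1+\xi}$. Let $Y\subset C$ be countable and dense if $\xi=1$, and $\bS_{1+\xi}$-complete if $\xi\ge2$. Then there is an embedding $f:C\to M$ with $f^{-1}(X)=Y$.
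\end{fact}

Call a nonempty Borel set $X\subset C$ \emph{uniform} if for every nonempty clopen $V\subset C$ there is a continuous $f:C\to V$ with $f^{-1}(X)=X$. A uniform set is dense. Call $X$ \emph{admissible} if it is uniform or is a dense $G_\delta$ set.

\begin{examples}\label{ex}
(1) Let $X$ be a nowhere locally compact, $\sigma$-compact dense subset of $C$. It is meager, so no nonempty relatively open part of it is $G_\delta$. By Fact~\ref{f:W}(1), $X$ is uniform and $\bS_2$-complete.

(2) For every $\xi\ge1$ there is a uniform $\bS_{1+\xi}$-complete set. Choose disjoint nowhere dense Cantor sets, one in each basic clopen set, put a copy of a complete set in each, and take the union.

(3) Every nondiscrete homogeneous 0-dimensional Borel space $X$ has an admissible copy. Embed $X$ densely in $C$; we may assume that it is not Polish. Choose a nonempty clopen $V$ for which $X\cap V$, as a subset of $V\cong C$, is $\le$-minimal. Then $X\cap V$ is uniform in $V$. By van Engelen's theorem~\cite{vE}, a homogeneous 0-dimensional Borel space that is not locally compact is homeomorphic to each of its nonempty clopen subsets. So $X\cong X\cap V$.
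\end{examples}

\begin{lemma}\label{l:L}
A uniform set $X$ is non-selfdual, and $\Gamma_1(X)=\Gamma_2(L)$ for some nonempty non-selfdual Borel set $L$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact~\ref{f:W}(3). For the second we verify the hypothesis of Fact~\ref{f:E}. Let $B=\bigcup_i(B_i\cap D_i)$ be as there, and cover $C$ by closed sets $Z_0,Z_1,\dots$, each contained in one $D_i$. On $Z_j$ the set $B$ agrees with a set $B'_j\le X$.

Read $z\in C$ digit by digit. At each step find the least $j$ such that $Z_j$ contains an extension of the digits read so far, and write the output of a reduction of $B'_j$ to $X$. Whenever $j$ changes, switch to a reduction of the new $B'_j$ whose values extend the output already written. Such a reduction exists by uniformity. The index $j$ stabilizes at a value with $z\in Z_j$, so this defines a continuous reduction of $B$ to $X$.
\end{proof}

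\begin{lemma}\label{l:ext}
Let $L\subset C$ be Borel and non-selfdual, let $N\subset C$ be $\bS_\nu$, and let $g:N\to C$ be $\bS_\nu$-measurable. Then $g^{-1}(L)=B\cap N$ for some $B\in\Gamma_\nu(L)$.
\end{lemma}

\begin{proof}
There is a point $l\in C$ such that for each $i$ some continuous $f_i:C\to U[l,2^{-i}]$ satisfies $f_i^{-1}(L)=L$. Otherwise, by compactness and Fact~\ref{f:W}(1), $C$ would split into finitely many clopen sets, on each of which $L$ reduces to $C\setminus L$. Then $L$ would be selfdual.

Partition $N$ into sets $D_i$, $i\in\w$, that are $\bD_\nu$ in $C$. Let $h=f_i\circ g$ on $D_i$ and $h=l$ off $N$. For clopen $W$, the set $h^{-1}(W)$ either contains or misses $C\setminus(D_0\cup\dots\cup D_m)$ for large $m$. So $h$ is $\bS_\nu$-measurable, and $B=h^{-1}(L)$ works.
\end{proof}

\section{True stages}

Let $S=\{0,1\}^{<\w}$. Its elements will be called \emph{stages}. For $c\in S$, let $|c|$ be its length and $[c]\subset C$ the set of its extensions. A \emph{tree order} is a partial order $\preceq$ on $S$, contained in the extension relation and with least element $\emptyset$, such that $a\preceq c$, $b\preceq c$ and $|a|\le|b|$ imply $a\preceq b$.

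Given tree orders $\preceq_\zeta$, say that $c$ is \emph{$\zeta$-true for $z\in C$} if it belongs to an infinite $\preceq_\zeta$-chain of initial segments of $z$. Let $[c]_\zeta$ be the set of such $z$. Every $\preceq_\zeta$-predecessor of a $\zeta$-true stage is $\zeta$-true.

The next lemma is a version of the representation theorem of~\cite{DS}. Its formulation and the successor step follow~\cite{Mo,DGHT}. We include a proof of the version we need.

\begin{lemma}\label{l:TS}
Let $\theta<\w_1$ and, for $\zeta\le\theta$, let $\E_\zeta$ be a countable family of $\bS_{1+\zeta}$ subsets of $C$. There is a decreasing sequence of tree orders $\preceq_\zeta$, $\zeta\le\theta$, starting with the extension relation, with the following properties.
\begin{enumerate}
\item[(T1)] For each $z$, the $\zeta$-true stages form an infinite $\preceq_\zeta$-chain. Thus the sets $[c]_\zeta$ are a clopen base of a topology on $C$; call this space $C_\zeta$.
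\item[(T2)] If $a\preceq_{\zeta+1}c$, $b\preceq_\zeta c$ and $|a|\le|b|$, then $a\preceq_{\zeta+1}b$.
\item[(T3)] For each limit $\lambda\le\theta$ and $b\in S$ there is $\zeta<\lambda$ such that $b\preceq_\zeta c$ implies $b\preceq_\lambda c$.
\item[(T4)] Open subsets of $C_\zeta$ are $\bS_{1+\zeta}$ in $C$, and all members of $\E_\zeta$ are open in $C_\zeta$. Open subsets of $C_{\zeta+1}$ are $F_\sigma$ in $C_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging the families, assume that each member of $\E_\zeta$, $\zeta>0$, is a countable union of complements of members of $\bigcup_{\zeta'<\zeta}\E_{\zeta'}$. We proceed by recursion and make all these complements open in $C_\zeta$. The topologies increase with $\zeta$, since $[c]_{\zeta'}=\bigcup\{[e]_\zeta:c\preceq_{\zeta'}e\}$ for $\zeta'<\zeta$. Fix distinct numbers $n_\zeta\in\w$, $\zeta<\theta$. The $\zeta$-\emph{height} of a stage is the number of its strict $\preceq_\zeta$-predecessors.

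\emph{Successor step.} Let $O_1,O_2,\dots$ list the members of $\bigcup_{\zeta'\le\zeta}\E_{\zeta'}$ together with infinitely many copies of $C$. They are open in $C_\zeta$. Put $p(c)=0$ if the $\zeta$-height of $c$ is at most $n_\zeta$. Otherwise let $p(c)$ be the least $i\ge1$ such that $[c]_\zeta\subset O_i$ and $i\ne p(b)$ for all $b\prec_\zeta c$. Along the $\zeta$-true stages of $z$, the positive values of $p$ are distinct, and they are exactly the numbers $i$ with $z\in O_i$. Define
$$a\preceq_{\zeta+1}c\iff a\preceq_\zeta c\ \text{ and }\ p(b)\ge p(a)\text{ whenever }a\preceq_\zeta b\preceq_\zeta c.$$
This is a tree order satisfying (T2). The $(\zeta+1)$-true stages are the $\zeta$-true stages at which $p$ does not exceed any of its later values. This gives (T1) and shows that $[c]_{\zeta+1}$ is closed in $C_\zeta$. If $z\notin O_i$, take a $(\zeta+1)$-true stage $c$ for $z$ with $p(c)>i$. The value $i$ is then omitted along every $z'\in[c]_{\zeta+1}$, so $[c]_{\zeta+1}\cap O_i=\emptyset$. Thus $C\setminus O_i$ is open in $C_{\zeta+1}$, and (T4) follows.

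\emph{Limit step.} Let $\preceq_\lambda$ be the intersection of the earlier orders. Given $k$, choose $\zeta_k<\lambda$ such that $n_\zeta\ge k$ for $\zeta_k\le\zeta<\lambda$. Let $b$ have $\zeta_k$-height at most $k$. Heights do not increase with $\zeta$, so $p(b)=0$ in all steps from $\zeta_k$ up to $\lambda$. Hence $b$ has the same successors in all the orders $\preceq_\zeta$, $\zeta_k\le\zeta\le\lambda$. Taking $k=|b|$ gives (T3).

It also follows that if such a stage $b$ is $\zeta_k$-true for $z$, then it is $\zeta$-true for all $\zeta<\lambda$, as it precedes all long $\zeta$-true stages. So infinitely many stages are $\zeta$-true for all $\zeta<\lambda$. They form a $\preceq_\lambda$-chain and are exactly the $\lambda$-true stages, which is (T1). Finally, $[b]_\lambda=[b]_{\zeta_k}$, and (T4) follows.
\end{proof}

For $1\le\beta\le\alpha$ define $\eta_\beta$ by $1+\eta_\beta=2\beta$. We always apply Lemma~\ref{l:TS} with $\theta=\eta_\alpha+1$. A stage is \emph{$\beta$-good} for $z$ if it is $(\eta_\beta+1)$-true for $z$. Every initial segment of $z$ is \emph{$0$-good}. Note that $\eta_\gamma+1\le\eta_\beta$ for $1\le\gamma<\beta$, so $\eta_\beta$-true stages are $\gamma$-good for all $\gamma<\beta$.

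\begin{lemma}\label{l:good}
Let $1\le\delta\le\alpha$ and let $b$ be $\eta_\delta$-true for $z$. There is $\gamma<\delta$ such that $b\preceq_{\eta_\delta}e$ for every stage $e$ which is $\gamma$-good for $z$ and has $|e|\ge|b|$.
\end{lemma}

\begin{proof}
If $\delta=\gamma+1$, then $\gamma$-good means $\zeta$-true, where $\zeta+1=\eta_\delta$. Take an $\eta_\delta$-true stage $c$ longer than $e$ and apply (T2) to $b\preceq_{\zeta+1}c$ and $e\preceq_\zeta c$.

If $\delta$ is a limit, then $\eta_\delta=\delta$. Let $\gamma<\delta$ be given by (T3) for $b$. Both $b$ and $e$ are $\gamma$-true, so $b\preceq_\gamma e$ and hence $b\preceq_\delta e$.
\end{proof}

Fix $1\le\beta\le\alpha$. Identify a stage $c$ with the set $\{b:b\preceq_{\eta_\beta}c\}$, and $z\in C$ with the set of its $\eta_\beta$-true stages. Then $S\cup C$ becomes the set of all nonempty downward closed chains, which is closed in $\{0,1\}^S$. Denote this compact 0-dimensional space by $\widehat S_\beta$. Its subspace $C$ is $G_\delta$ and carries the topology of $C_{\eta_\beta}$.

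Let $c^-$ be the immediate $\preceq_{\eta_\beta}$-predecessor of $c\ne\emptyset$. As points of $\{0,1\}^S$, the stages $c$ and $c^-$ differ only in the coordinate $c$. So every continuous $\phi:\widehat S_\beta\to C$ satisfies
\begin{equation}\label{e:uc}
d(\phi(c),\phi(c^-))\to0\quad\text{as }|c|\to\infty.
\end{equation}
Also, $\phi(c)\to\phi(z)$ along the $\eta_\beta$-true stages of $z$.

\section{Compacta with a prescribed derived set}

In this section $X$ is any dense subset of $C$, and orders as in Lemma~\ref{l:TS} are fixed.

Let $1\le\beta\le\alpha$. A \emph{$\beta$-scheme} in $X$ is a family $(F_c)_{c\in S}$ of nonempty finite subsets of $X$ such that
$$\max_{y\in F_c}d(y,F_{c^-})\to0\quad\text{as }|c|\to\infty,$$
where $c^-$ refers to $\preceq_{\eta_\beta}$. Choose numbers $\e_m\ge2^{-m}$ decreasing to $0$ with $F_c\subset U[F_{c^-},\e_{|c|}]$. Since $d$ is an ultrametric, the compact sets $U[F_c,\e_{|c|}]$ decrease along $\preceq_{\eta_\beta}$. Their intersection over the $\eta_\beta$-true stages of $z$ is denoted by $F(z)$. It is the limit of the sets $F_c$ in $\K(C)$ along these stages. By~\eqref{e:uc}, a continuous $\phi:\widehat S_\beta\to C$ with $\phi(S)\subset X$ gives a scheme $F_c=\{\phi(c)\}$ with $F(z)=\{\phi(z)\}$.

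A \emph{block of height $\gamma$ at $c$} is a continuous map $H:[c]\to\K(C)$ such that, for all $z\in[c]$:
\begin{itemize}
\item $H(z)^{(\gamma)}$ is finite, and it is nonempty if $c$ is $\gamma$-good for $z$;
\item if $\delta\le\gamma$ and $H(z)^{(\delta)}\ne\emptyset$, then $c$ is $\delta$-good for $z$.
\end{itemize}
A block is \emph{inside} a set $W$ if all its values are subsets of $W$.

\begin{theorem}\label{t:real}
Let $V\subset C$ be clopen, $a\in S$, and let $(F_c)$ be a $\beta$-scheme in $X\cap V$. Suppose that at each stage $c$ we are given finitely many blocks (possibly none) of heights $<\beta$ inside $V\cap U[F_c,2^{-|c|}]$, and let $K_c(z)$ be the union of their values. Put $T=\{c:a\preceq_{\eta_\beta+1}c\}$ and $T_z=\{c\in T:z\in[c]\}$. Then there is a continuous map $G:[a]\to\K(V)$ such that, for all $z\in[a]$:
\begin{enumerate}
\item $G(z)^{(\beta)}=F(z)$ if $a$ is $\beta$-good for $z$, and $G(z)^{(\beta)}=\emptyset$ otherwise;
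\item if $\delta<\beta$ and $G(z)^{(\delta)}\ne\emptyset$, then $a$ is $\delta$-good for $z$;
\item $G(z)\setminus X=\bigl(G(z)^{(\beta)}\cup\bigcup_{c\in T_z}K_c(z)\bigr)\setminus X$.
\end{enumerate}
In particular, if $|F_c|=1$ for all $c$, then $G$ is a block of height $\beta$ at $a$.
\end{theorem}

\begin{proof}
We use induction on $\beta$. For every $\gamma<\beta$, every stage $c$ and every nonempty clopen $W$, there is a block of height $\gamma$ at $c$ inside $X\cap W$. For $\gamma=0$ take a constant singleton, and for $\gamma>0$ apply the inductive hypothesis to a constant one-point scheme with no given blocks.

Fix ordinals $\gamma_0\le\gamma_1\le\dots<\beta$ with $\sup_m(\gamma_m+1)=\beta$. For each $c$ and each $y\in F_c$, take two such blocks of height $\gamma_{|c|}$ at $c$, inside disjoint clopen subsets of $V\cap U[y,2^{-|c|}]$. Let $H_c(z)$ be the union of $K_c(z)$ and the values of all these blocks. Taking derived sets commutes with finite unions of compacta, so
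\begin{equation}\label{e:H}
H_c(z)^{(\delta)}\ne\emptyset\ \Longrightarrow\ \delta<\beta\text{ and $c$ is $\delta$-good for $z$}.
\end{equation}

Write $\preceq$ for $\preceq_{\eta_\beta}$ and ``true'' for ``$\eta_\beta$-true for $z$'', where $z\in[a]$ is fixed. By (T2), if $e\in T$ and $a\preceq c\preceq e$, then $c\in T$. A $\beta$-good stage longer than $a$ lies in $T$ exactly when $a$ is $\beta$-good. Hence
\begin{equation}\label{e:T}
\parbox{0.8\textwidth}{all sufficiently long true stages lie in $T$ if $a$ is $\beta$-good, and lie outside $T$ if it is not.}
\end{equation}
Let $\Phi=F(z)$ in the first case and $\Phi=\emptyset$ in the second. For $c\in T_z$ put
$$G_c=\cl\bigcup\{F_e\cup H_e(z):e\in T_z,\ c\preceq e\},\qquad G(z)=G_a.$$
The ultrametric inequality gives
\begin{equation}\label{e:small}
G_c\subset U[F_c,\e_{|c|}]\subset U[F_{c^-},\e_{|c|}],
\end{equation}
the second inclusion being for $c\ne\emptyset$. For $m>|c|$ let
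$$I=\{e\in T_z:c\preceq e,\ |e|<m\},\qquad J=\{e\in T_z:|e|\ge m,\ e^-\in I\},$$
and let $F_I=\bigcup_{e\in I}F_e$, a finite set. The set $J$ has at most one element of each length. So, by~\eqref{e:small}, each neighborhood of $F_I$ contains $G_e$ for all but finitely many $e\in J$. Therefore
\begin{equation}\label{e:dec}
G_c=F_I\cup\bigcup_{e\in I}H_e(z)\cup\bigcup_{e\in J}G_e.
\end{equation}
For $c=a$, the set $G(z)$ is within Hausdorff distance $\e_m$ of $F_I\cup\bigcup_{e\in I}H_e(z)$, and $I$ depends only on the first $m$ digits of $z$. Thus $G$ is a uniform limit of continuous maps.

\begin{claim}\label{c:1}
$G(z)=\Phi\cup\bigcup_{c\in T_z}(F_c\cup H_c(z))$.
\end{claim}

The inclusion $\supset$ follows from~\eqref{e:T}. Let $x\in G(z)$ belong to none of the sets $F_c\cup H_c(z)$. Repeated use of~\eqref{e:dec} with $m=|c|+1$ gives an infinite chain $a=c_0\prec c_1\prec\cdots$ in $T_z$ with $x\in G_{c_i}$ for all $i$. Its members are true stages, so $x\in\Phi$ by~\eqref{e:T} and~\eqref{e:small}.

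\begin{claim}\label{c:2}
If $\delta<\beta$, $c\in T_z$ and $G_c^{(\delta)}\ne\emptyset$, then $c$ is $\delta$-good.
\end{claim}

This is trivial for $\delta=0$. We first make an observation, valid for any $1\le\delta\le\beta$ such that the claim is known below $\delta$. Let $b$ be an $\eta_\delta$-true stage longer than $c$. Use~\eqref{e:dec} with $m=|b|$, and put
$$J_b=\{e\in J:b\preceq_{\eta_\delta}e\},\qquad G^*=F_I\cup\bigcup_{e\in J\setminus J_b}G_e.$$
Take $\gamma<\delta$ from Lemma~\ref{l:good}. No $e\in J\setminus J_b$ is $\gamma$-good, so $G_e^{(\gamma)}=\emptyset$ for these $e$. The set $G^*$ is compact, and the family of the sets $G_e$ is locally finite off $F_I$. Hence $(G^*)^{(\gamma)}$ is contained in the finite set $F_I$. We conclude that
\begin{equation}\label{e:key}
G_c=G^*\cup\bigcup_{e\in I}H_e(z)\cup\bigcup_{e\in J_b}G_e\quad\text{and}\quad(G^*)^{(\delta)}=\emptyset.
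\end{equation}

Now let $\delta<\beta$ and $G_c^{(\delta)}\ne\emptyset$, and choose $b$ to be $\delta$-good. Since $\eta_\delta+1\le\eta_\beta$, we have $c\preceq_{\eta_\delta+1}e$ for all $e\in I\cup J$. If there is $e\in J_b$, then (T2) gives $c\preceq_{\eta_\delta+1}b$, so $c$ is $\delta$-good. If $J_b=\emptyset$, then $H_e(z)^{(\delta)}\ne\emptyset$ for some $e\in I$ by~\eqref{e:key}. By~\eqref{e:H} this $e$ is $\delta$-good, and hence so is $c$. This proves Claim~\ref{c:2}, and with it (2).

\begin{claim}\label{c:3}
$G(z)^{(\beta)}=\Phi$.
\end{claim}

Apply~\eqref{e:key} with $\delta=\beta$, $c=a$ and any true stage $b$ longer than $a$. If $e\in J_b$, then $b\preceq e$ and $|e^-|<|b|$, so $e=b$. By~\eqref{e:H}, the set $G(z)^{(\beta)}$ is therefore empty if $b\notin T$, and is contained in $G_b\subset U[F_b,\e_{|b|}]$ if $b\in T$. Hence $G(z)^{(\beta)}\subset\Phi$ by~\eqref{e:T}.

Conversely, let $W$ be a neighborhood of a point $x\in\Phi$. Every sufficiently long true stage $c$ lies in $T_z$, is $\gamma_{|c|}$-good, and has a point $y\in F_c$ with $U[y,2^{-|c|}]\subset W$. The two blocks chosen for $y$ put two distinct points of $G(z)^{(\gamma_{|c|})}$ into $W$. So $x\in G(z)^{(\gamma_m+1)}$ for every $m$, that is, $x\in G(z)^{(\beta)}$.

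Claim~\ref{c:3} is (1). Together with Claim~\ref{c:1} it gives (3), because the sets $F_c$ and the added blocks lie in $X$.
\end{proof}

\begin{remark}
This already settles the problem from~\cite{BKO}. Let $X\subset C$ be countable and dense, so that $X\cong\Q$, and let $B\subset C$ be $\bS_{2\alpha+1}$. Put $B$ into $\E_{\eta_\alpha+1}$. Then $S\cup B$ is $F_\sigma$ in $\widehat S_\alpha$, so it equals $\phi^{-1}(X)$ for a continuous $\phi$. Theorem~\ref{t:real}, with $a=\emptyset$ and $F_c=\{\phi(c)\}$, reduces $B$ to $\A^\alpha_1(X)$. Thus $\A^\alpha_1(\Q)\notin\bP_{2\alpha+1}$.
\end{remark}

\section{Wadge classes of the hyperspaces}\label{s:wadge}

A \emph{type} $t$ is one of the subscripts $n$ ($n\in\N$), $\w$, or ${=}n$ ($n\ge2$). Let $X\subset C$ be admissible and let $\rho$ be as in~\eqref{e:rho}. Define $\Theta^\alpha_t(X)$ to be the class of all sets $\Omega\subset C$ of the form
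\begin{align*}
t=n:\quad&\Omega=P\cap B_0\cap\bigcap_{1\le k<n}\bigl(B_k\cup(C\setminus N_k)\bigr),\\
t=\w:\quad&\Omega=P\cap B_0\cap\bigcap_{k\ge1}\bigl(B_k\cup(C\setminus N_k)\bigr)\cap\{z:z\notin N_k\text{ for almost all }k\},\\
t=({=}n):\quad&\Omega=P\cap N\cap B_0\cap\dots\cap B_{n-1},
\end{align*}
where $P\in\bP_\rho$, $B_k\in\Gamma_{2\alpha}(X)$ and $N,N_k\in\bS_{2\alpha+1}$.

In the next three lemmas $X$ is uniform and $L$ is given by Lemma~\ref{l:L}. Once orders as in Lemma~\ref{l:TS} are fixed, call $B\subset C$ \emph{traceable} if for every nonempty clopen $V$ there is a continuous $\phi:\widehat S_\alpha\to V$ with $\phi^{-1}(X)=S\cup B$. Constant maps show that $C$ is traceable.

\begin{lemma}\label{l:trace}
\begin{enumerate}
\item $\Gamma_{2\alpha}(X)=\Gamma_{2\alpha+1}(L)$.
\item Let $g:C\to\cl L$ be such that $g^{-1}(W)\in\E_{\eta_\alpha+1}$ for all clopen $W\subset C$. Then $g^{-1}(L)$ is traceable.
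\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $\subset$ in (1) holds because $X\in\Gamma_2(L)$. Conversely, let $g:C\to C$ be $\bS_{2\alpha+1}$-measurable, and put the preimages of clopen sets into $\E_{\eta_\alpha+1}$. By (T4), $g$ is $\bS_2$-measurable on $C_{\eta_\alpha}$. For each $i$, the sets $\{z:g(z)_i=0\}$ and $\{z:g(z)_i=1\}$ are disjoint $G_\delta$ subsets of $\widehat S_\alpha$, so a $\bD_2$ set separates them. Hence $g$ extends to a $\bS_2$-measurable map $h:\widehat S_\alpha\to C$. As $\Gamma_2(L)=\Gamma_1(X)$, we have $h^{-1}(L)=\phi^{-1}(X)$ for a continuous $\phi:\widehat S_\alpha\to C$. By (T4), the restriction of $\phi$ to $C$ is $\bS_{2\alpha}$-measurable in the usual topology. This proves (1).

For (2), compose $h$ with a retraction of $C$ onto $\cl L$. Then move each value $h(c)$, $c\in S$, into $L$ by at most $2^{-|c|}$. The preimage of a clopen set changes only by a finite set, so the new $h$ is still $\bS_2$-measurable. Now $h^{-1}(L)=S\cup g^{-1}(L)$ reduces continuously to $X$, and by uniformity the reduction can be taken with values in $V$.
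\end{proof}

The selection argument in the next proof is in the spirit of~\cite{SR}.

\begin{lemma}\label{l:upper}
$\A^\alpha_t(X)$, as a subset of $\K(C)\cong C$, belongs to $\Theta^\alpha_t(X)$.
\end{lemma}

\begin{proof}
Write $X=j^{-1}(L)$, where $j$ is $\bS_2$-measurable, and put
$$\Psi_0(A)=\cl\{(x,j(x)):x\in A^{(\alpha)}\}\subset C\times C.$$
By Lemma~\ref{l:der}(2), the following holds for $k=0$:
\begin{equation}\label{e:lsc}
\{A:\Psi_k(A)\cap W\ne\emptyset\}\in\bS_{2\alpha+1}\quad\text{for every open }W\subset C\times C.
\end{equation}
Given $\Psi_k$ with this property, the Kuratowski--Ryll-Nardzewski theorem~\cite{KRN} provides a $\bS_{2\alpha+1}$-measurable selector $s_k$ of $\Psi_k$ on the set $\cN_k=\{A:\Psi_k(A)\ne\emptyset\}$. Put $\Psi_{k+1}(A)=\cl(\Psi_k(A)\setminus\{s_k(A)\})$ on $\cN_k$, and $\Psi_{k+1}(A)=\emptyset$ elsewhere. This set meets $W$ if and only if there are disjoint clopen sets $W_1\subset W$ and $W_2$ such that $\Psi_k(A)$ meets $W_1$ and $s_k(A)\in W_2$. So~\eqref{e:lsc} holds for $k+1$.

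We have $\cN_k=\{A:|A^{(\alpha)}|>k\}\in\bS_{2\alpha+1}$. If $A^{(\alpha)}$ is finite, the points $s_k(A)$ enumerate the pairs $(x,j(x))$, $x\in A^{(\alpha)}$. By Lemmas~\ref{l:ext} and~\ref{l:trace}(1), there are $\cB_k\in\Gamma_{2\alpha}(X)$ such that $A\in\cN_k$ belongs to $\cB_k$ exactly when the second coordinate of $s_k(A)$ is in $L$. Thus a finite $A^{(\alpha)}$ is contained in $X$ if and only if $A\in\cB_k$ for all $k$ with $A\in\cN_k$.

Take $\cP$ from Proposition~\ref{p:up}(1), and recall that $\cN_0\in\bP_{2\alpha}$. We obtain the required form with $B_k=\cB_k$, $N_k=\cN_k$ and the following choices: $P=(\cP\cap\cN_0)\setminus\cN_n$ for the type $n$; $P=\cP\cap\cN_0$ for the type $\w$; and $P=\cP\setminus\cN_n$, $N=\cN_{n-1}$ for the type ${=}n$.
\end{proof}

\begin{lemma}\label{l:lower}
For each $\Omega\in\Theta^\alpha_t(X)$ there is a continuous $G:C\to\K(C)$ with $G^{-1}(\A^\alpha_t(X))=\Omega$.
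\end{lemma}

\begin{proof}
\emph{Step 1: preparation of $\Omega$.}
By Lemma~\ref{l:trace}(1), $B_k=g_k^{-1}(L)$ for a $\bS_{2\alpha+1}$-measurable $g_k$. If $\pi$ retracts $C$ onto $\cl L$, then
$$B_k=(\pi\circ g_k)^{-1}(L)\cap g_k^{-1}(\cl L).$$
The second set is $\bP_{2\alpha+1}$, and so is its union with $C\setminus N_k$. These sets can be absorbed into $P$, so we may assume that $g_k(C)\subset\cl L$.

Next we write $P=\bigl(\bigcap_iE_i\bigr)\setminus N_*$ with $N_*\in\bS_{2\alpha+1}$. If $\rho=2\alpha+1$, take $N_*=C\setminus P$ and no sets $E_i$. Otherwise $\xi(X)\ge2$ and we take $N_*=\emptyset$. By~\eqref{e:rho}, $P$ is then an intersection of sets $E_i\in\bS_{\nu_{\beta_i}+\xi_i}$, $i\in\w$, where $\beta_i<\alpha$ and $1\le\xi_i<\xi(X)$. If $\beta_i\ge1$, Fact~\ref{f:K} presents $E_i$ as the preimage of a $\bS_{1+\xi_i}$ set under a $\bS_{2\beta_i}$-measurable map.

We can therefore choose the countable families $\E_\zeta$ in Lemma~\ref{l:TS} so that:
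\begin{itemize}
\item all the sets $B_k$ are traceable;
\item the sets $N$, $N_k$ and $N_*$ are $F_\sigma$ in $C_{\eta_\alpha}$;
\item $E_i$ is $\bS_{1+\xi_i}$ in $C_{\eta_{\beta_i}}$ whenever $\beta_i\ge1$.
\end{itemize}

\emph{Step 2: blocks that test $E_i$.}
For each $i$, each stage $c$ and each nonempty clopen $V$ there is a block $H$ of height $\beta_i$ at $c$ inside $V$ such that
\begin{equation}\label{e:test}
H(z)\subset X\iff z\in E_i\text{ or $c$ is not $\beta_i$-good for $z$}.
\end{equation}
Indeed, $X\notin\bP_{1+\xi_i}$. So, by Fact~\ref{f:W}(1) and uniformity, every $\bS_{1+\xi_i}$ set reduces to $X$ by a map into $V$. If $\beta_i=0$, reduce $E_i$ by such a map $f$ and put $H(z)=\{f(z)\}$. If $\beta_i\ge1$, the set $S\cup E_i$ is $\bS_{1+\xi_i}$ in $\widehat S_{\beta_i}$, because $S$ is countable and $\xi_i\ge1$. Reduce it by $\phi:\widehat S_{\beta_i}\to V$, and apply Theorem~\ref{t:real} with $a=c$ to the $\beta_i$-scheme $(\{\phi(e)\})_{e\in S}$.

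\emph{Step 3: clusters.}
From now on $\preceq$, $c^-$ and ``true'' refer to $\eta=\eta_\alpha$. Let $(x(c))_{c\in S}$ be a one-point $\alpha$-scheme in $X$, called the \emph{anchor}, with limit $x(z)$. Let $N'$ be $F_\sigma$ in $C_\eta$, let $D_1,\dots,D_p$ be traceable, and let $m\in\w$. We define the \emph{cluster} $(N';D_1,\dots,D_p)$ \emph{starting at $m$}.

Write $C\setminus N'=\bigcap_iO_i$, where $C=O_0\supset O_1\supset\cdots$ are open in $C_\eta$. Put $q(c)=\max\{i\le|c|:[c]_\eta\subset O_i\}$. This function does not decrease along $\preceq$, and it is bounded on the true stages of $z$ exactly when $z\in N'$. Let $R$ consist of the stages $r$ with $|r|\ge m$ such that $r=\emptyset$, or $|r^-|<m$, or $q(r)>q(r^-)$. Then $z\in N'$ if and only if only finitely many true stages of $z$ lie in $R$.

For $r\in R$ choose disjoint nonempty clopen sets
$$V_{r,1},\dots,V_{r,p}\subset U[x(r^-),2^{-|r|}]$$
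(anywhere in $C$ if $r=\emptyset$), and continuous maps $\phi_{r,i}:\widehat S_\alpha\to V_{r,i}$ with $\phi_{r,i}^{-1}(X)=S\cup D_i$. For $|c|\ge m$ let $r$ be the longest member of $R$ with $r\preceq c$, and put
$$y_i(c)=\phi_{r,i}(c),\qquad Y_c=\{y_1(c),\dots,y_p(c)\}\subset X.$$
For $|c|<m$ put $Y_c=\emptyset$. The cluster has the following properties.
\begin{enumerate}
\item[(a)] If $\emptyset\ne c\in R$, then $d(y_i(c),x(c^-))\le2^{-|c|}$. If $|c|\ge m$ and $c\notin R$, then $c$ and $c^-$ have the same $r$. In that case $d(y_i(c),y_i(c^-))\le2^{-|r|}$, and for fixed $r$ this distance tends to $0$ as $|c|\to\infty$, by~\eqref{e:uc}.
\item[(b)] If $z\in N'$, then $r$ is eventually constant along the true stages. So $Y_c$ converges to a set of exactly $p$ points, the $i$-th of which is in $X$ if and only if $z\in D_i$.
\item[(c)] If $z\notin N'$, then $|r|\to\infty$ along the true stages, and $Y_c\to\{x(z)\}$.
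\end{enumerate}
For $m=0$ the cluster can also be \emph{self-anchored}: we put $x(c)=y_1(c)$ and carry out the construction by recursion on $|c|$. There are only finitely many stages of each length, so (a) shows that this $x$ is a one-point scheme. Properties (b) and (c) still hold.

\emph{Step 4: the scheme.}
We choose an anchor and clusters according to the type.
\begin{itemize}
\item Type $n$. The anchor is given by a map witnessing that $B_0$ is traceable. Take the one-point clusters $(N_k;B_k)$ for $1\le k<n$, and an $(n+1)$-point cluster $(N_*;C,\dots,C)$, all starting at $1$.
\item Type $\w$. Use the same anchor. For each $k\ge1$ take two $k$-point clusters $(N_k;B_k,\dots,B_k)$ and $(N_*;C,\dots,C)$ starting at $k$.
\item Type ${=}n$. Take the self-anchored cluster $(N;B_0,\dots,B_{n-1})$ and, with its anchor, an $(n+1)$-point cluster $(N_*;C,\dots,C)$ starting at $1$.
\end{itemize}
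Let $F_c$ consist of $x(c)$ and the points of all the clusters at $c$. It is a finite subset of $X$. For each $l$, only finitely many of the maps $\phi_{r,i}$ in use have $|r|\le l$. So (a) shows that $(F_c)$ is an $\alpha$-scheme.

The limit $F(z)$ consists of $x(z)$ and the limits of the clusters. For the type $\w$ we use here that, at all true stages, the clusters starting at $k$ stay in a ball around $x(z)$ whose radius tends to $0$ as $k\to\infty$.

If $z\in N_*$, then $F(z)$ is infinite for the type $\w$ and has more than $n$ points for the other types. Suppose $z\notin N_*$. By (b) and (c), $|F(z)|\le n$ for the type $n$. For the type $\w$, $F(z)$ is finite exactly when $z$ lies in finitely many $N_k$. For both these types, $F(z)\subset X$ exactly when $z\in B_0$ and $z\in B_k$ for all $k$ with $z\in N_k$. For the type ${=}n$, $F(z)$ is a singleton if $z\notin N$. If $z\in N$, it has $n$ points, and it lies in $X$ exactly when $z\in B_0\cap\dots\cap B_{n-1}$. In all cases, therefore,
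\begin{equation}\label{e:final}
\parbox{0.8\textwidth}{$z\in\Omega$ if and only if $z\in\bigcap_iE_i$, $F(z)\subset X$, and $|F(z)|$ is as required by the type $t$.}
\end{equation}

\emph{Step 5: the reduction.}
At each stage $c$ take the blocks from Step~2 for $E_0,\dots,E_{|c|}$ inside $U[F_c,2^{-|c|}]$ (none if there are no sets $E_i$). Apply Theorem~\ref{t:real} with $\beta=\alpha$ and $a=\emptyset$. The empty stage is $\alpha$-good for every $z$, and $T=S$. So $G(z)^{(\alpha)}=F(z)$. Every $z$ has arbitrarily long $\beta_i$-good stages. Hence, by~\eqref{e:test} and Theorem~\ref{t:real}(3), $G(z)\subset X$ if and only if $F(z)\subset X$ and $z\in\bigcap_iE_i$. Now~\eqref{e:final} finishes the proof.
\end{proof}

\begin{theorem}\label{t:wadge}
Let $X\subset C$ be admissible, $1\le\alpha<\w_1$, and let $t$ be a type. Then $\Theta^\alpha_t(X)$ is the Wadge class of $\A^\alpha_t(X)$ in $\K(C)$. Moreover, $\A^\alpha_t(X)$ is uniform in $\K(C)$, so this class is non-selfdual.
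\end{theorem}

\begin{proof}
Put $\Theta=\Theta^\alpha_t(X)$, a class closed under continuous preimages. If $X$ is uniform, the hyperspace belongs to $\Theta$ by Lemma~\ref{l:upper}. If $X$ is a dense $G_\delta$ set, then $C\in\Gamma_{2\alpha}(X)\subset\bP_{2\alpha+1}$, so $\Theta=\Theta^\alpha_t(C)$. Since $C$ is uniform, $\A^\alpha_t(X)=\A^\alpha_t(C)\cap\K(X)$ again belongs to $\Theta$.

It remains to reduce each $\Omega\in\Theta$ to $\A^\alpha_t(X)$ by a map into a given nonempty open set $\mathcal U\subset\K(C)$. There are a finite set $Y\subset X$ and a nonempty clopen $V$ such that $A\cup Y\in\mathcal U$ for all $A\in\K(V)$. If $X$ is uniform, then $X\cap V$ is uniform in $V$ and Wadge equivalent to $X$, so it has the same class $\Theta$; apply Lemma~\ref{l:lower} in $V$. If $X$ is a dense $G_\delta$ set, apply that lemma to a Cantor set contained in $X\cap V$. In both cases we get a reduction $G:C\to\K(V)$, and $z\mapsto G(z)\cup Y$ is as required. Non-selfduality follows from Lemma~\ref{l:L}.
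\end{proof}

\section{Topological classification for 0-dimensional $X$}\label{s:zero}

By Examples~\ref{ex}(3), the following theorem applies to all nondiscrete homogeneous 0-dimensional Borel spaces. For discrete spaces the hyperspaces are empty.

\begin{theorem}\label{t:class}
Let $X,Y\subset C$ be admissible, $1\le\alpha,\beta<\w_1$, and let $t,s$ be types. The following are equivalent:
\begin{enumerate}
\item $\A^\alpha_t(X)\cong\A^\beta_s(Y)$;
\item $\Theta^\alpha_t(X)=\Theta^\beta_s(Y)$;
\item some homeomorphism of $\K(C)$ maps $\A^\alpha_t(X)$ onto $\A^\beta_s(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a map \emph{piecewise continuous} if it is continuous on each member of a finite partition into $\bD_3$ sets. If $\psi$ is such a map and $g$ is $\bS_\nu$-measurable with $\nu\ge3$, then $g\circ\psi$ is $\bS_\nu$-measurable. Each of our classes is built from $\bP_\rho$, $\bS_{2\alpha+1}$ and, by Lemma~\ref{l:trace}(1), a class $\Gamma_{2\alpha+1}(L)$; for a $G_\delta$ set $X$ replace $X$ by $C$. Hence our classes are closed under preimages by piecewise continuous maps.

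(1)$\Rightarrow$(2). By Lavrentiev's theorem, a homeomorphism between the hyperspaces extends to a homeomorphism between $G_\delta$ subsets of $\K(C)$. Extend it further by the constant value $C\notin\A^\beta_s(Y)$. This is a piecewise continuous reduction, so $\A^\alpha_t(X)\in\Theta^\beta_s(Y)$. Theorem~\ref{t:wadge} and symmetry give (2).

(2)$\Rightarrow$(3). The common class $\Theta$ is reasonably closed. Indeed, let $f$ reduce $B\in\Theta$ to $\A^\alpha_t(X)$. Extend $f\circ\varphi$ by a constant in $\A^\alpha_t(X)$ on $Q_0$ and by a constant outside it on $Q_1$. This reduces $\varphi^{-1}(B)\cup Q_0$ to $\A^\alpha_t(X)$ piecewise continuously.

Both hyperspaces miss the dense $G_\delta$ family of perfect sets, so they are meager in $\K(C)$. Their traces on nonempty open sets belong to $\Theta$ and, by Theorem~\ref{t:wadge}, are complete for this non-selfdual class. Fact~\ref{f:S} now gives (3).

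The implication (3)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{corollary}\label{c:table}
Let $X$ be a nonempty dense-in-itself 0-dimensional space, densely embedded in $C$. In the following two cases the Wadge classes of the hyperspaces, which determine their topological types, are:
$$\begin{array}{l|c|c|c}
X&\A^\alpha_n(X)&\A^\alpha_{=n}(X),\ n\ge2&\A^\alpha_\w(X)\\\hline
\text{Polish}&\bP_{2\alpha+1}&D_2(\bP_{2\alpha+1})&\bS_{2\alpha+2}\\
\text{$\sigma$-compact, nowhere loc.\ compact}&D_{2n}(\bP_{2\alpha+1})&D_2(\bP_{2\alpha+1})&\bS_{2\alpha+2}
\end{array}$$
In particular, $\A_1(\Q)\cong\A_{=2}(\R\setminus\Q)\not\cong\A_1(\R\setminus\Q)$.
\end{corollary}

\begin{proof}
In both rows $\rho=2\alpha+1$. In the first we may take $X=C$. In the second, $\Gamma_{2\alpha}(X)=\bS_{2\alpha+1}$ by Examples~\ref{ex}(1) and Fact~\ref{f:K}. The middle column and the first entry of the first row can now be read off from the definition of $\Theta^\alpha_t(X)$.

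For the type $\w$, each $\Omega$ is a countable union of Boolean combinations of $\bP_{2\alpha+1}$ sets, so it is $\bS_{2\alpha+2}$. Conversely, an increasing union of $\bP_{2\alpha+1}$ sets $Z_k$ is obtained with $N_k=C\setminus Z_k$ and $P=B_k=C$.

Finally, for increasing sets $E_i$ we have
$$\bigcup_{k=1}^n(E_{2k}\setminus E_{2k-1})=E_{2n}\cap(C\setminus E_1)\cap\bigcap_{1\le k<n}\bigl((C\setminus E_{2k+1})\cup E_{2k}\bigr).$$
So $D_{2n}(\bP_{2\alpha+1})\subset\Theta^\alpha_n(X)$ in the second row. The reverse inclusion follows from Proposition~\ref{p:up}(3) and Theorem~\ref{t:wadge}.
\end{proof}

The next corollary says exactly what the space of convergent sequences remembers about an admissible set.

\begin{corollary}\label{c:seq}
For admissible $X,Y\subset C$, we have $\A_1(X)\cong\A_1(Y)$ if and only if $\xi(X)=\xi(Y)=:\xi$ and, in case $2\le\xi<\w$, the sets $X\times W$ and $Y\times W$ are Wadge equivalent, where $W\subset C$ is $\bP_\xi$-complete.
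\end{corollary}

\begin{proof}
The class $\Theta^1_1(X)$ lies in $\bP_{2+\xi(X)}$. If $1\le\xi'<\xi(X)$, it contains $\Gamma_2(X)\supset\bS_{2+\xi'}$ by Facts~\ref{f:W}(1) and~\ref{f:K}. So it determines $\xi(X)$, and we may assume that $\xi(X)=\xi(Y)=\xi$.

If $\xi=1$, both classes equal $\bP_3$. If $\xi$ is infinite, then $\rho=\xi=2+\xi$, and both equal $\bP_\xi$. Let $2\le\xi<\w$. Then $\bP_\rho=\bP_{\xi+1}=\Gamma_2(W)$, so
$$\Theta^1_1(X)=\Gamma_2(X\times W),\qquad\Theta^1_1(Y)=\Gamma_2(Y\times W).$$
These classes coincide if the two products are Wadge equivalent. Conversely, suppose that they coincide but $X\times W\not\le Y\times W$. Then the complement of $Y\times W$ reduces to $X\times W$, so the common class is selfdual. This contradicts Theorem~\ref{t:wadge}.
\end{proof}

\section{Hyperspaces $\A^\alpha_n(X)$ for arbitrary $X$}\label{s:any}

Now $X$ is any subspace of a compact metric space $M$. We make no assumption on its dimension or definability.

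\begin{theorem}\label{t:rank}
Let $1\le\alpha,\xi<\w_1$ and $n\in\N$. Then $\A^\alpha_n(X)\in\bP_{2\alpha+\xi}$ if and only if $X\in\bP_{1+\xi}$. In particular, $\A_n(X)$ is an absolute $F_{\sigma\delta}$ if and only if $X$ is Polish.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{p:up}(2). Assume that $\A^\alpha_n(X)\in\bP_{2\alpha+\xi}$. If this hyperspace is empty, then $X$ contains no copy of $\Q$, so it is scattered and hence Polish. Otherwise fix $A\in\A^\alpha_n(X)$. As in~\cite[Section 2]{BKO}, the continuous map $M\ni x\mapsto A\cup\{x\}$ shows that $X$ is Borel.

Suppose that $X\notin\bP_{1+\xi}$. By Fact~\ref{f:H} and Examples~\ref{ex}, $X$ contains a closed copy of a uniform $\bS_{1+\xi}$-complete set $Y\subset C$. Then $\A^\alpha_n(Y)$ embeds as a closed subspace of $\A^\alpha_n(X)$, so it is $\bP_{2\alpha+\xi}$. But by Theorem~\ref{t:wadge} and Fact~\ref{f:K}, its Wadge class contains $\Gamma_{2\alpha}(Y)=\bS_{2\alpha+\xi}$. This is a contradiction.
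\end{proof}

\begin{theorem}\label{t:sigma}
Let $X$ be $\sigma$-compact and not Polish, and let $n\in\N$. Then $\A^\alpha_n(X)$ is $D_{2n}(\bP_{2\alpha+1})$ in $\K(M)$, and its complement is not. If $Y$ is another such space, $m\in\N$ and $\A^\alpha_n(X)\cong\A^\beta_m(Y)$, then $\alpha=\beta$ and $n=m$.
\end{theorem}

\begin{proof}
The upper estimate is Proposition~\ref{p:up}(3). By Fact~\ref{f:H} there is a Cantor set $C'\subset M$ in which $X\cap C'$ is countable and dense. By Corollary~\ref{c:table} and Theorem~\ref{t:wadge}, the trace of $\A^\alpha_n(X)$ on $\K(C')$ is complete for the non-selfdual class $D_{2n}(\bP_{2\alpha+1})$. This proves the first assertion.

For the second, suppose that $(\beta,m)$ precedes $(\alpha,n)$ lexicographically. By Lavrentiev's theorem, $\A^\alpha_n(X)$ is $D_{2m}(\bP_{2\beta+1})$ in a $G_\delta$ subset of $\K(M)$, and hence in $\K(M)$. Its complement is then $D_{2m+2}(\bP_{2\beta+1})$. This class is contained in $D_{2n}(\bP_{2\alpha+1})$, contrary to the first assertion.
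\end{proof}

\begin{thebibliography}{99}

\bibitem{BKO} T. Banakh, P. Krupski and K. Omiljanowski, \emph{Hyperspaces of countable compacta}, arXiv:1908.02845.

\bibitem{CMM} R. Carroy, A. Medini and S. M\"uller, \emph{Constructing Wadge classes}, Bull. Symb. Log. 28 (2022); arXiv:1907.07612.

\bibitem{CCSSW} D. Cenzer, P. Clote, R. L. Smith, R. I. Soare and S. S. Wainer, \emph{Members of countable $\Pi^0_1$ classes}, Ann. Pure Appl. Logic 31 (1986), 145--163.

\bibitem{CM} D. Cenzer and R. D. Mauldin, \emph{On the Borel class of the derived set operator}, I and II, Bull. Soc. Math. France 110 (1982), 357--380, and 111 (1983), 367--372.

\bibitem{CDKR} M. C\'uth, M. Dole\v zal, O. Kurka and J. Rondo\v s, \emph{Borel complexity of isometry classes of $C(K)$ spaces with countable compacta}, arXiv:2606.21204.

\bibitem{DGHT} A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, \emph{Iterated priority arguments in descriptive set theory}, Bull. Symb. Log. 30 (2024); arXiv:2211.07958.

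\bibitem{DS} G. Debs and J. Saint Raymond, \emph{Borel liftings of Borel sets: some decidable and undecidable statements}, Mem. Amer. Math. Soc. 187 (2007), no. 876.

\bibitem{vE} F. van Engelen, \emph{Homogeneous zero-dimensional absolute Borel sets}, CWI Tract 27, Amsterdam, 1986.

\bibitem{GO} S. Garc\'{\i}a-Ferreira and Y. F. Ortiz-Castillo, \emph{The hyperspace of convergent sequences}, Topology Appl. 196 (2015), 795--804.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{KRN} K. Kuratowski and C. Ryll-Nardzewski, \emph{A general theorem on selectors}, Bull. Acad. Polon. Sci. 13 (1965), 397--403.

\bibitem{LS} A. Louveau and J. Saint Raymond, \emph{Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. 304 (1987), 431--467.

\bibitem{Mo} A. Montalb\'an, \emph{Priority arguments via true stages}, J. Symb. Log. 79 (2014), 1315--1335.

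\bibitem{SR} J. Saint Raymond, \emph{Fonctions bor\'eliennes sur un quotient}, Bull. Sci. Math. (2) 100 (1976), 141--147.

\bibitem{St} J. R. Steel, \emph{Analytic sets and Borel isomorphisms}, Fund. Math. 108 (1980), 83--88.

\end{thebibliography}

\end{document}
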